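\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Typical and exceptional couplings]{Absolutely continuous spectrum of a Schr\"odinger operator with a slowly decaying potential: typical and exceptional couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Main results}

This paper concerns the family of operators
\[
H_\alpha=-\Delta+\alpha V,\qquad \alpha\in\R,
\]
in $L^2(\R^d)$, where $d\ge2$ and $V$ is bounded and real. We write $r=|x|$ and $\theta=x/|x|$. Safronov \cite{S1} proved that, for almost every $\alpha$, the absolutely continuous (a.c.) spectrum of $H_\alpha$ is present at almost every positive energy, provided that
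\begin{equation}\label{saf}
W(r,\theta)=\int_0^rV(\rho,\theta)\,d\rho\ \text{ belongs to } H^1_{\rm loc}(\R^d)
\quad\text{and}\quad\int_{\R^d}\frac{|\nabla W|^2}{|x|^{d-1}}\,dx<\infty .
\end{equation}
We weaken the hypothesis of this theorem and strengthen its conclusion. We then show that ``almost every $\alpha$'' cannot be replaced by ``every $\alpha$''.

Fix any $a>0$. To a unit vector $\omega$ we attach the paraboloid
\[
\Pi_\omega=\{\,r\theta:\ r>1,\ |\theta-\omega|<a/\sqrt r\,\}.
\]

\begin{theorem}\label{T1}
Let $V$ be bounded and real, and let $E$ be a subset of the unit sphere of positive measure. Suppose that, in the sense of distributions on $\Omega=\bigcup_{\omega\in E}\Pi_\omega$,
\[
V=\frac{\partial W}{\partial r}+\operatorname{div}Q+U
\]
with real $W\in H^1_{\rm loc}(\Omega)$, $Q\in L^2_{\rm loc}(\Omega;\R^d)$ and $U\in L^1_{\rm loc}(\Omega)$. Suppose also that
\begin{equation}\label{area}
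\mathcal A(\omega)=\int_{\Pi_\omega}\frac{|\nabla W|^2+|Q|^2+|U|}{|x|^{(d-1)/2}}\,dx<\infty\qquad\text{for all }\omega\in E.
\end{equation}
Then, for almost every $\alpha$, the a.c.\ spectrum of $H_\alpha$ has infinite multiplicity at almost every positive energy. In other words, the a.c.\ part of $H_\alpha$ in $(0,\infty)$ is unitarily equivalent to $-\Delta$.
\end{theorem}

Take $Q=0$ and $U=0$. By Fubini's theorem, \eqref{saf} makes $\mathcal A$ integrable over the whole sphere. Theorem~\ref{T1} asks only that $\mathcal A$ be finite on a set of positive measure. It imposes nothing but boundedness outside $\Omega$, and $\Omega$ need not contain a cone.

\begin{theorem}\label{T2}
Let $d\ge2$ and let $\mathcal C\subset\R\setminus\{0\}$ be countable. There is a real continuous potential $V$ which tends to zero at infinity, satisfies \eqref{saf}, and has the following property: $H_\alpha$ has no a.c.\ spectrum for any $\alpha$ in a dense $G_\delta$ set containing $\mathcal C$.
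\end{theorem}

For such a potential, the couplings that are typical in measure give a.c.\ spectrum of infinite multiplicity, while those that are typical in category give none. One may prescribe that $-\Delta+V$ itself is exceptional. We do not determine whether every null subset of $\R\setminus\{0\}$ can consist of exceptional couplings.

In one dimension \eqref{saf} means that $V\in L^2$, and by the theorem of Deift and Killip \cite{DK} there are no exceptional couplings. Simon \cite{Si1} conjectured that $\int V^2|x|^{1-d}dx<\infty$ suffices in every dimension. This was disproved by Becker and Yang \cite{BY}. Theorem~\ref{T2} shows that even the stronger condition \eqref{saf} does not suffice for an individual operator. Pointwise bounds $O(r^{-1/2-\eps})$ on $V$ and on its derivatives in the angles do suffice, as Perelman \cite{P} proved for $d=3$.

The terms $\operatorname{div}Q$ and $U$ have been treated separately before. Almost every coupling was obtained for divergences, under a global condition on $Q$, by Denisov \cite{D1} and Safronov \cite{S2}. Denisov \cite{D2} obtained it for potentials that are integrable along diffusion paths with positive probability. Potentials controlled in a cone were studied in \cite{SS}. For nonnegative potentials, a criterion involving a set of directions of positive measure is due to Denisov and Kupin \cite[Theorem~4.1]{DKu}. See \cite{D3} for a survey.

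The proof of Theorem~\ref{T1} uses Denisov's substitution $\alpha=kt$ \cite{D1}, the subharmonicity method of Killip and Denisov (see \cite{K,D3}), and the factor $e^{-itW/2}$ from \cite{S1}. The localization imitates the Calder\'on--Stein theorem on the area integral \cite[Ch.~VII]{St}. In the proof of Theorem~\ref{T2}, an angular lens directs the waves onto narrow periodic barriers, as in \cite{BY}, and a category argument in the spirit of \cite{Si2} finishes the construction. The main new ingredient is a lens for which the integral in \eqref{saf} is arbitrarily small.

\section{Auxiliary material}

{\it Notations.} The unit sphere is $\Sp$, its Laplace--Beltrami operator is $\Delta_\Sp$, and $d\sigma=|x|^{1-d}dx=dr\,d\theta$. Inner products are linear in the first argument. An unmarked norm is an $L^2$ norm.

\begin{lemma}\label{mult}
Let $H=-\Delta+V$ with $V$ bounded and real. For almost every $\lambda$ the following holds, with $\mathcal R=(H-\lambda-i\delta)^{-1}$. If $F_1,\dots,F_N\in L^2$ have compact support and
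\[
\limsup_{\delta\downarrow0}\ \det\bigl[\delta(\mathcal RF_i,\mathcal RF_j)\bigr]>0,
\]
then the a.c.\ part of $H$ has multiplicity at least $N$ at $\lambda$.
\end{lemma}

\begin{proof}
This is a form of the Birman--\`Entina theorem (see \cite{Y}). Let $\mathsf E$ be the spectral measure of $H$, let $B$ be the indicator of a ball of integer radius, and let $I$ be a bounded interval. The Gaussian bound on the kernel of $e^{-H}$ shows that $\mathsf E(I)B$ is Hilbert--Schmidt. In a spectral representation $\int^\oplus\mathfrak h(\lambda)d\lambda$ of the a.c.\ part, it is therefore given by operators $Z(\lambda):L^2\to\mathfrak h(\lambda)$ with $\int_I\|Z\|^2_{\rm HS}\,d\lambda<\infty$.

The operator $\delta B\mathcal R^*\mathcal RB$ is $\pi$ times the Poisson integral of $B\mathsf E(d\lambda)B$. Apply Lebesgue's differentiation theorem to $Z^*Z$ and Fatou's theorem to the trace of the singular part. We find that this operator tends in norm to $\pi Z^*Z$ for almost every $\lambda\in I$. The rank of the limit is at most $\dim\mathfrak h(\lambda)$.
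\end{proof}

\begin{lemma}\label{point}
Let $q$ be bounded, $\re q\ge1$, $R\ge1$ and $|F|\le e^{-r}r^{(1-d)/2}1_{[2R,2R+1]}(r)$. Then
\[
|(-\Delta+q)^{-1}F|\le C_d\,e^{-r}r^{(1-d)/2}\min\{1,e^{2r-4R}\},\qquad r\ge1.
\]
\end{lemma}

\begin{proof}
By the Feynman--Kac formula, the left side is at most $(-\Delta+1)^{-1}|F|$. On radial functions, $(-\Delta+1)^{-1}$ has the kernel
\[
(r\rho)^{-n}I_n(\min\{r,\rho\})K_n(\max\{r,\rho\}),\qquad n=d/2-1,
\]
with respect to $\rho^{d-1}d\rho$. For $r,\rho\ge1$ this kernel is at most $C(r\rho)^{(1-d)/2}e^{-|r-\rho|}$.
\end{proof}

The remaining facts are needed only for Theorem~\ref{T2}.

\begin{lemma}\label{barrier}
Given $\delta>0$, every positive number has a compact neighbourhood $I\subset(0,\infty)$ with the following property. For each $\eps>0$ there are $L>0$ and a real $M\in C_c^\infty(0,L)$ with $|M'|\le\delta$ such that, whenever $k^2\in I$, the equation $-F''+M'F=k^2F$ has a real solution with
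\[
F(s)=\cos(ks+\gamma_1)\quad(s\le0),\qquad F(s)=c_k\cos(ks+\gamma_2)\quad(s\ge L),\qquad |c_k|\le\eps.
\]
\end{lemma}

\begin{proof}
For small $\delta'>0$, the point $k_0^2$ lies in the first spectral gap of the Mathieu potential $\delta'\cos2k_0s$. Choose $I$ inside this gap. The norm of the transfer matrix over $l$ periods tends to infinity with $l$, uniformly on $I$. Let $M=\delta'(2k_0)^{-1}\sin2k_0s$ on $l$ periods, and cut it off at both ends in a way that does not depend on $l$. The transfer matrix across $M'$ is real, has determinant one, and has large norm. So it contracts some real vector by a large factor.
\end{proof}

We also use stationary scattering theory in the following standard form \cite{Mel}. Let $V_0\in C_c^\infty(\R^d)$ be real, $f\in C_c^\infty(\R^d)$ and $k>0$. There are $b_0\in C^\infty(\Sp)$ and a unitary operator $S$ on $L^2(\Sp)$ such that, for every $b\in C^\infty(\Sp)$, the equation $(-\Delta+V_0-k^2)v=f$ has a smooth solution with
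\begin{equation}\label{scat}
r^{(d-1)/2}v=e^{-ikr}b+e^{ikr}(b_0+Sb)+O(1/r).
\end{equation}
The radial derivative of the remainder is also $O(1/r)$. The operator $S$ is a compact perturbation of a constant multiple of the antipodal map, so its spectrum is countable.

\section{Proof of Theorem~\ref{T1}}

Fix an integer $N$ and a number $t_0>0$. Below $|t|\le t_0$ and $0<\eta<1$. The constants $C$ do not depend on $t$, on $\eta$, or on the large radius $R$.

We begin with cutoff functions adapted to $\Omega$. Choose disjoint sets $E_1,\dots,E_N\subset E$ of positive measure on which $\mathcal A$ is bounded, and put
\[
g_j(r,\cdot)=e^{\Delta_\Sp/r}\,1_{E_j},\qquad r\ge2.
\]
Then $g_j\ge0$, $\sum g_j\le1$ and $\partial_rg_j=-r^{-2}\Delta_\Sp g_j$. Moreover $\int_{r>2}|\nabla g_j|^2d\sigma<\infty$. Indeed, the angular part of this integral equals $\int_0^{1/2}\|\nabla_\Sp e^{s\Delta_\Sp}1_{E_j}\|^2ds$, and $\|\partial_rg_j\|_{L^2(\Sp)}\le C/r$.

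The heat kernel of $\Sp$ at time $1/r$ is at least $c\,r^{(d-1)/2}$ on the cap $\{\omega:|\theta-\omega|<a/\sqrt r\}$. Hence there is $\delta\in(0,1/2)$ such that $E_j$ occupies at least half of this cap whenever $g_j(r,\theta)\ge1-\delta$. The disjoint closed sets $\Omega_j=\{r\ge2,\ g_j\ge1-\delta\}$ therefore lie in $\Omega$, and Fubini's theorem gives
\[
\int_{\Omega_j}(|\nabla W|^2+|Q|^2+|U|)\,d\sigma\le C\int_{E_j}\mathcal A(\omega)\,d\omega<\infty .
\]
Consequently
\[
\epsilon_R^2:=\frac1R+\sum_j\int_{\Omega_j\cap\{r>R\}}\bigl(|\nabla g_j|^2+|\nabla W|^2+|Q|^2+|U|\bigr)d\sigma\longrightarrow0\qquad(R\to\infty).
\]
Take smooth functions $\Xi$ and $\zeta$ with values in $[0,1]$ such that $\Xi=0$ on $[0,1-\delta]$, $\Xi(1)=1$, $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[3/2,\infty)$. Define
\begin{gather*}
\chi_j=\zeta(r/R)\,\Xi(g_j),\qquad
v_j=r^{(1-d)/2}\chi_j\,e^{-itW/2-\eta r/2},\\
f_j=r^{(1-d)/2}\chi_j\,e^{-itW/2}\,1_{[2R,2R+1]}(r).
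\end{gather*}
These functions are supported in $\Omega_j$, and
\begin{equation}\label{vj}
\eta\|v_j\|^2\le C,\qquad \|\nabla v_j\|\le C(\epsilon_R+\sqrt\eta),\qquad
\lim_{R\to\infty}\lim_{\eta\to0}(f_i,v_j)=\delta_{ij}|E_j|.
\end{equation}

Next, consider on $H^1(\R^d)$ the forms
\[
\mathfrak a_\nu[u,v]=\int\Bigl(\nu\nabla u\cdot\nabla\bar v-i(\bar v\,\partial_ru-u\,\partial_r\bar v)+(tV-i\eta)u\bar v\Bigr)dx,\qquad \im\nu\le0,\ \nu\ne0.
\]
We have
\begin{equation}\label{coer}
-\im\mathfrak a_\nu[u,u]=|\im\nu|\,\|\nabla u\|^2+\eta\|u\|^2 .
\end{equation}
For real $\nu=1/k$ we have
\begin{equation}\label{real}
\mathfrak a_\nu[u,v]=k^{-1}\bigl((H_{kt}-k^2-ik\eta)e^{ikr}u,\,e^{ikr}v\bigr).
\end{equation}
So $\mathfrak a_\nu$ defines an isomorphism $H^1\to H^{-1}$: by the Lax--Milgram lemma if $\im\nu<0$, and by \eqref{real} if $\nu$ is real. Let $u_j(\nu)$ be the solution of $\mathfrak a_\nu[u_j(\nu),v]=(f_j,v)$, $v\in H^1$. It is analytic in the lower half-plane, continuous up to $\R\setminus\{0\}$, and bounded in norm by $\|f_j\|/\eta$. Set
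\[
G_\eta(\nu)=\bigl[\eta\,(u_i(\nu),u_j(\nu))\bigr]_{i,j=1}^N .
\]

\begin{lemma}\label{lower}
One can fix $R$ so that $\det G_\eta(-i)\ge c>0$ and $|(u_j(-i),f_j)|\le C$ for all small $\eta$ and all $|t|\le t_0$.
\end{lemma}

\begin{proof}
Fix $l,j\le N$ and write $u_l(-i)=iu$, so that $i\mathfrak a_{-i}[u,v]=(f_l,v)$. This means that
\[
(-\Delta+1+\eta+itV)(e^{-r}u)=e^{-r}f_l .
\]
By Lemma~\ref{point}, the function $\tilde u=r^{(d-1)/2}u$ satisfies
\[
|\tilde u|\le C\min\{1,e^{2r-4R}\},\qquad r\ge1 .
\]
Hence $|(u,f_l)|\le C$, and \eqref{coer} gives $\|\nabla u\|\le C$.

Now take $v=v_j$ and move the radial derivative from $u$ to $v_j$. We obtain
\begin{multline}\label{id}
(f_l,v_j)-2\eta(u,v_j)=(\nabla u,\nabla v_j)+it\int(V-\partial_rW)\,u\bar v_j\,dx\\
-2\int\tilde u\,(\partial_r\chi_j)\,e^{itW/2-\eta r/2}\,d\sigma .
\end{multline}
We claim that each term on the right is $O(\epsilon_R+\sqrt\eta)$. For the first term this follows from \eqref{vj}.

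The integral in the second term equals $\int\bigl(-Q\cdot\nabla(u\bar v_j)+Uu\bar v_j\bigr)dx$. This is justified by truncation in $r$ and mollification, since $u\bar v_j$ is a bounded $H^1$ function supported in $\Omega_j$. Its modulus is at most $C\epsilon_R(\|\nabla u\|+\|\nabla v_j\|)+C\epsilon_R^2$.

In the third term, the derivative of $\zeta(r/R)$ contributes $O(e^{-R})$. In the remaining part we use $\partial_r\Xi(g_j)=-r^{-2}\Xi'(g_j)\Delta_\Sp g_j$ and integrate by parts over the sphere. The result is at most
\[
C\int_{\Omega_j\cap\{r>R\}}|\nabla g_j|\,\bigl(r^{(d-1)/2}|\nabla u|+|\nabla g_j|+|\nabla W|\bigr)d\sigma\le C\epsilon_R .
\]
This proves the claim.

For $R$ large and then $\eta$ small, the matrix $[-2i\eta(u_l(-i),v_j)]$ is thus as close as we wish to $\operatorname{diag}(|E_j|)$. Since $\eta\|v_j\|^2\le C$, the Cauchy--Schwarz inequality gives $\eta\|\sum c_lu_l(-i)\|^2\ge c\sum|c_l|^2$ for all coefficients $c_l$.
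\end{proof}

The function
\[
\log\det G_\eta(\nu)=\log\bigl(\eta^N\|u_1(\nu)\wedge\dots\wedge u_N(\nu)\|^2\bigr)
\]
is subharmonic and bounded above in the lower half-plane. With $dm=d\nu/(\pi(1+\nu^2))$, Lemma~\ref{lower} therefore gives
\[
\int_\R\log\det G_\eta(\nu)\,dm\ge\log c .
\]
By \eqref{coer}, the boundary values of the bounded harmonic function $\im(u_j(\nu),f_j)$ are $\eta\|u_j(\nu)\|^2$. Hence
\[
\int_\R\log^+\det G_\eta\,dm\le\int_\R\operatorname{tr}G_\eta\,dm=\sum_j\im(u_j(-i),f_j)\le C .
\]
So $\int\log^-\det G_\eta\,dm\le C$ uniformly in $\eta$. By Fatou's lemma, $\limsup_{\eta\to0}\det G_\eta(\nu)>0$ for almost every real $\nu$.

For $\nu=1/k>0$, formula \eqref{real} shows that $k^{-1}G_\eta(\nu)$ is the matrix of Lemma~\ref{mult} with
\[
H=H_{kt},\qquad\lambda=k^2,\qquad\delta=k\eta,\qquad F_j=e^{ikr}f_j .
\]
This matrix is continuous in $(k,t,\eta)$, and $(k,t)\mapsto(k^2,kt)$ is a diffeomorphism of the half-plane $k>0$. Let $t_0$ and $N$ run through the positive integers and apply Fubini's theorem. For almost every $\alpha$, the hypothesis of Lemma~\ref{mult} then holds at almost every $\lambda>0$ and for every $N$. Theorem~\ref{T1} follows. \qed

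\section{A lens of small energy}

Almost radial waves of energy $k^2$ are described by the equation
\begin{equation}\label{par}
iu_z=h(-u_{yy}+P_zu),\qquad h=\frac1{2k},
\end{equation}
where $z$ replaces the radius and $y$ runs over a circle (compare \cite{D3}). In this section $h$ belongs to a fixed interval $[h_1,h_2]\subset(0,\infty)$, and all estimates are uniform in $h$.

A {\it lens} is a real continuous function $P(z,y)$, $0\le z\le Z$, which does not depend on $h$, vanishes at $z=0$, and is smooth on each of finitely many closed strips covering $0\le z\le Z$. Its {\it energy} is
\[
\E(P)=\iint P_y^2\,dy\,dz .
\]
We place lenses in succession by concatenating the potentials $P_z$. The {\it defect} of a function $\tilde u$ is
\[
\int_0^Z\|i\tilde u_z+h\tilde u_{yy}-hP_z\tilde u\|\,dz .
\]
By unitarity and Duhamel's formula, the defect bounds the distance from $\tilde u$ to the solution with the same initial value.

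\begin{proposition}\label{lens}
For any $\eps,\delta>0$ there are a lens $P$ on $\R/\mathbb Z$ and a finite union $J$ of open arcs such that $\E(P)+|J|<\delta$ and the following holds. For every $h\in[h_1,h_2]$, the solution of \eqref{par} with $u(0)=1$ satisfies
\[
\|e^{-i\gamma}u(Z)-\phi\|<\eps
\]
for some $\gamma\in\R$ and some real function $\phi\in C_c^\infty(J)$.
\end{proposition}

The idea is as follows. A weak tilted mirror transfers an amplitude $\eps$ from the wave $1$ to an oblique beam and has energy of order $\eps^2$. If one beam meets $n$ mirrors in phase, its power is of order $n^2\eps^2$, while the energy spent is only $n\eps^2$. The obstacle is the $h$-dependent phase that the beam acquires between the mirrors. We remove this phase after shrinking the beam to a tiny width, where manipulations cost almost nothing.

Let $D\to\infty$, and put $K=\log D$ and $T_0=3KD$. Fix a smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\phi_1$ be the normalized Hermite function proportional to $\xi e^{-\xi^2/2}$, and let $\phi_K(\xi)=\chi(\xi/K)\phi_1(\xi)$. The beam centred at $c$ is
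\[
\psi_c(y)=\phi_K\Bigl(\frac{y-c}D\Bigr)e^{i(y-c)/h},\qquad\|\psi_c\|^2=(1+o(1))D .
\]
In the next three lemmas, all lenses and approximate solutions have compact support in $y$, apart from the constant $1$. We regard them as functions on a sufficiently long circle. No estimate depends on its length.

\begin{lemma}\label{mirror}
There is a function $\rho(h)$ with values in $[1/2,1]$ such that the following holds for small $\eps>0$ and any $c$. There is a lens of energy at most $C\eps^2D$, vanishing at its end, which for every $q\in[-1,1]$ transforms
\[
1+q\,e^{-iT_0/h}\psi_c\qquad\text{into}\qquad 1+(q+\eps\rho)\,e^{iT_0/h}\psi_{c+4T_0}
\]
with an error of norm at most $C\eps(|q|+\eps)\sqrt D+O(K)$.
\end{lemma}

\begin{proof}
After a translation we have $c=-2T_0$ and $-T_0\le z\le T_0$. Choose an even function $G\in C_c^\infty(-1,1)$ with $G\ge0$ and $\int G=1$. Take its support so small that $\rho(h)=\int G(s)e^{-is/h}ds\ge1/2$. Put $s=y-z$ and
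\[
P=-\eps\,\phi_K(-z/D)\,G(s).
\]
The energy bound is clear, and $P_z=\eps\phi_K(-z/D)G'(s)+O(1/D)$.

For a constant $\mu$, a function $F(s)$ solves \eqref{par} with the potential $\mu G'(s)$ exactly when $F''-ih^{-1}F'=\mu G'F$. Variation of constants gives $F=A+Be^{is/h}$, where
\[
A'=ih\mu G'F,\qquad B'=-ih\mu G'Fe^{-is/h}.
\]
Prescribe $A(1)=1$ and $B(-1)=\beta$ with $|\beta|\le1$. For small $\mu$, the Neumann series gives a solution that is smooth in $(\mu,\beta)$. Since $\int G'=0$,
\begin{equation}\label{born}
A(-1)=1+O(|\mu\beta|+\mu^2),\qquad B(1)=\beta+\mu\rho+O(\mu^2).
\end{equation}
Write $A(s,\xi)$ and $B(s,\xi)$ for this solution with $\mu=\eps\phi_K(\xi)$ and $\beta=q\phi_K(\xi)$. Define
\[
\tilde u=A\Bigl(s,-\frac yD\Bigr)+B\Bigl(s,\frac{y-2z}D\Bigr)e^{is/h}.
\]

On the strip $|s|\le1$, both second arguments equal $-z/D+O(1/D)$, and their derivatives are $O(1/D)$. The residual in \eqref{par} is therefore $O(1/D)$ there. Off the strip, $A$ and $B$ do not depend on $s$, and the residual is $hD^{-2}(A_{\xi\xi}+B_{\xi\xi}e^{is/h})$. So the defect is $O(T_0/D)=O(K)$.

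For $|\xi|\ge2K$ we have $A=1$ and $B=0$. At $z=-T_0$ it follows that only $A(1,\cdot)$ and $B(-1,\cdot)$ matter, so $\tilde u$ is the given initial state. At $z=T_0$ only $A(-1,\cdot)$ and $B(1,\cdot)$ matter, and \eqref{born} gives the final state.
\end{proof}

The following lemma produces a phase of the sign opposite to that of free motion. It is proved in the Appendix.

\begin{lemma}\label{gate}
Let $0<T\le D^3$. There are $\tau_*\le CD^{27}$ and a real polynomial $F(\tau,\xi)$ in $\xi$ of degree three, with smooth uniformly bounded coefficients, both independent of $h$, with the following property. The equation
\[
i\Phi_\tau=h(-\Phi_{\xi\xi}+F\Phi),\qquad0\le\tau\le\tau_*,
\]
has an approximate solution of defect $o(1)$, supported in $|\xi|\le2K$, such that $\Phi(0)=\phi_K+o(1)$ and $\Phi(\tau_*)=e^{-iT/h}\phi_K+o(1)$ in $L^2$.
\end{lemma}

\begin{lemma}\label{recycle}
For any $c$ there are two lenses of energy $O(K^C)$, each of which transforms $1$ into $1$ with an error $O(K^C)$, such that, with errors $o(\sqrt D)$:
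\begin{itemize}
\item[(a)] the first transforms $e^{iT_0/h}\psi_c$ into $e^{-iT_0/h}\psi_{c'}$ and vanishes at its end;
\item[(b)] the second transforms $e^{iT_0/h}\psi_c$ into a real function $\psi_*$ supported in an open interval $J_0$ of length $1$.
\end{itemize}
The objects $c'$, $\psi_*$ and $J_0$ do not depend on $h$.
\end{lemma}

\begin{proof}
We guide the beam along a path with centre $c(z)$ and width $w(z)$. Dots denote derivatives in $z$. Put $d\tau=w^{-2}dz$, $\xi=(y-c(z))/w(z)$ and
\[
\Psi=w^{-1/2}\Phi(\tau,\xi)\,e^{i\Sigma/h},\qquad
\Sigma=\frac14\int_0^z\dot c^2\,dz'+\frac12\dot c\,w\xi+\frac14w\dot w\,\xi^2 .
\]
Direct differentiation gives, for any function $F(\tau,\xi)$,
\begin{multline}\label{transf}
i\Psi_z+h\Psi_{yy}-hw^{-2}F\Psi\\
=w^{-5/2}e^{i\Sigma/h}\Bigl[i\Phi_\tau+h\Phi_{\xi\xi}-hF\Phi-\frac{w^3}{4h}(2\ddot c\,\xi+\ddot w\,\xi^2)\Phi\Bigr].
\end{multline}
The defect of $\Psi$ is thus the integral in $\tau$ of the $L^2(d\xi)$ norm of the bracket.

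{\it The path.} Write $\ell=d\log w/d\tau$, so that $\dot w=\ell/w$, and let
\[
\dot c=2+24K|\dot w|,\qquad w_*=D^{-200}.
\]
The first lens has four stages. The second lens consists of stages 1 and 2.
\begin{enumerate}
\item The width decreases from $D$ to $w_*$, with $\ell=-K^{-3}\beta(K^{-3}\tau)$. Here $\beta\ge0$ is smooth and $\int\beta=201K$. It rises from $0$ to $1$ on a unit interval, stays equal to $1$, and returns to $0$ on a unit interval, with bounded derivative. We take $F=\xi^2-3$ and $\Phi=\phi_K$.
\item The width is $w_*$, and $F$ and $\Phi$ are those of Lemma~\ref{gate}.
\item The width returns to $D$ by the reverse of stage 1. We take $F=\xi^2-3$ and $\Phi=e^{-iT/h}\phi_K$.
\item The width is $D$ during a $z$-interval of length $6KD$, with $F=0$ and the same $\Phi$.
\end{enumerate}
In stages 1 and 3 we have $w^3\ddot w=\ell'-\ell^2$ and $w^3\ddot c=\pm24K(\ell'-\ell^2)$. The last term in \eqref{transf} therefore contributes
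\[
CK\int(|\ell'|+\ell^2)\,d\tau=O(1/K).
\]
Since $-\phi_1''+(\xi^2-3)\phi_1=0$, the other terms come only from the cutoff and contribute $O(K^Ce^{-K^2/2})$. Stage 2 contributes $o(1)$ and stage 4 contributes $O(K/D)$. Hence the total error is $o(1)$.

Let $T_1$ be the integral of $\dot c^2/4$ over all stages but the second. It does not depend on $T$, and $T_1\le CK^3D^2$. The same integral over stage 2 is $\tau_*w_*^2=o(1)$. Initially $\sqrt D\,\Psi=\psi_c$. For (a) choose $T=T_1+2T_0$. For (b) choose $T=T_1+T_0$, and note that $e^{i(y-c(Z))/h}=1+o(1)$ on the support of the final beam. This gives the stated transformations, with $\psi_*=(D/w_*)^{1/2}\phi_K(\xi)$, for any lens such that $P_z=w^{-2}F$ on $|\xi|\le2K$.

{\it The lens.} Such a lens is
\[
P(z,y)=\chi\Bigl(\frac\xi{4K}\Bigr)\int_0^z\widetilde V(z',y)\,dz',\qquad
\widetilde V=w^{-2}F(\tau,\xi)\,\chi\Bigl(\frac\xi{2K}\Bigr).
\]
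In case (a) it vanishes at the end, because the centre advances by $12KD$ in stage 4.

Suppose that $|\xi(z,y)|\le8K$ and $|\xi(z',y)|\le4K$, and write $w=w(z)$, $w'=w(z')$. Then
\[
24K|w-w'|\le|c(z)-c(z')|\le8K(w+w').
\]
So $1/2\le w'/w\le2$, and $|z-z'|\le12Kw$ because $\dot c\ge2$. Let $m(z)$ be the $\tau$-length of the set of $z'$ satisfying these last two conditions. Then
\[
|\partial_y^jP|\le K^Cw^{-j}m,\qquad j=1,2,
\]
and $P(z,\cdot)$ is supported in an interval of length $16Kw$. Outside stage 2, the width stays in any dyadic range for a $\tau$-time $O(K^3)$. Therefore
\[
m\le CK^3\min\{1,1/w\}\quad\text{if }w>2w_*,\qquad m\le CD^{27}\quad\text{if }w\le2w_* .
\]
The first regime has $\tau$-length $O(K^4)$ and the second has $\tau$-length $O(D^{27})$. It follows that
\[
\E(P)\le K^C\int wm^2\,d\tau=O(K^C).
\]
Similarly, the defect of the function $e^{-ihP}$ is at most
\[
C\int\bigl(\|P_{yy}\|+\|P_y^2\|\bigr)dz\le K^C\int w^{1/2}(m+m^2)\,d\tau=O(K^C).
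\]
In both integrals the second regime contributes at most $K^CD^{81-100}$. Finally, $e^{-ihP}=1$ at the start. At the end it equals $1$ in case (a), and it differs from $1$ only on an interval of length $16Kw_*$ in case (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lens}]
Take $n$ mirrors of strength $n^{-2}$ from Lemma~\ref{mirror}. Put a lens of type (a) between consecutive mirrors and a lens of type (b) after the last one. The amplitude $q$ starts at $0$ and increases by $\rho n^{-2}$ at each mirror. Errors add, because the evolution is unitary. For $n$ large and then $D$ large, the resulting lens $P_0$ transforms $1$ into
\[
u_h=1+\frac{\rho(h)}n\,\psi_*+e_h,\qquad\|e_h\|\le\frac{C\sqrt D}{n^2},
\]
and $\E(P_0)\le CD/n^3$. Since $\|\psi_*\|^2=(1+o(1))D$, we obtain
\begin{equation}\label{gain}
\int_{J_0}|u_h|^2dy\ge p,\qquad \E(P_0)+|J_0|+\|\im u_h\|^2\le\kappa p,
\end{equation}
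with $p=D/(9n^2)$ and $\kappa=C/n$. If the circle has length $\Lambda$, replace $P_0$ by $P_0(\Lambda^2z,\Lambda y)$. This divides all quantities in \eqref{gain} by $\Lambda$. Thus \eqref{gain} can be achieved on $\R/\mathbb Z$, with some $p\in(0,1]$, for arbitrarily small $\kappa$. Since $\|u_h\|=1$, we then also have
\[
\Bigl|\int u_h^2\,dy\Bigr|\ge1-2\|\im u_h\|^2\ge1-2\kappa p .
\]

We now iterate on finer scales. Suppose that a lens transforms $1$ into $U_h$, and let $J$ be a finite union of open arcs. Append the lens $P_0(N^2z,Ny)$ with a large integer $N$, and add the set $\{y:Ny\in J_0\}$ to $J$. The energy increases by $\E(P_0)+o(1)$, and $|J|$ increases by at most $|J_0|$.

Let $u_h(z,y)$ be the full solution for $P_0$. The functions $U_h$ are smooth uniformly in $h$, so $U_h(y)u_h(N^2z,Ny)$ has residual $O(N)$ during a time $O(N^{-2})$. Hence the new final state is $U_h(y)u_h(Ny)+O(1/N)$. Averaging in the fast variable shows that, up to $o(1)$ as $N\to\infty$, the mass outside $J$ is multiplied by $\int_{J_0^c}|u_h|^2\le1-p$, and $\int U_h^2$ is multiplied by $\int u_h^2$.

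Start with $U_h=1$ and $J=\emptyset$, and make $\lceil L_0/p\rceil$ such steps. Up to errors that we may take as small as we like,
\[
\E+|J|\le\kappa(L_0+1),\qquad\int_{J^c}|U_h|^2\le e^{-L_0},\qquad\Bigl|\int U_h^2\Bigr|\ge1-2\kappa(L_0+1).
\]
Choose $L_0$ large and then $\kappa$ small. If $e^{-2i\gamma}\int U_h^2>0$, then $2\|\im(e^{-i\gamma}U_h)\|^2=1-|\int U_h^2|$. So $e^{-i\gamma}U_h$ is close to $1_J\re(e^{-i\gamma}U_h)$, which we approximate by a real $\phi\in C_c^\infty(J)$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}

For a compact interval $I\subset(0,\infty)$ and $\eta>0$, put
\[
\Theta_\eta(V,f,I)=\int_I\min\bigl\{1,\ \eta\|(-\Delta+V-\lambda-i\eta)^{-1}f\|^2\bigr\}\,d\lambda .
\]
The main step is to make this quantity small by a small perturbation far from the origin.

\begin{proposition}\label{shell}
Let $\delta$ and $I$ be as in Lemma~\ref{barrier}. Let $V_0\in C_c^\infty(\R^d)$ be real, $f\in C_c^\infty(\R^d)$ and $\delta_1>0$. There is $\eps>0$ such that, for some arbitrarily large $R$, one can find a real $W_R\in C_c^\infty(\{R<r<3R\})$ with
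\[
\|\partial_rW_R\|_\infty\le2\delta,\qquad\int|\nabla W_R|^2d\sigma<\delta_1,\qquad
\Theta_{\eps/R}(V_0+\partial_rW_R,f,I)<\delta_1 .
\]
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1)$ for the moment. Take $M$ from Lemma~\ref{barrier}. Then take $P$ and $J$ from Proposition~\ref{lens}, for all $h=1/(2k)$ with $k^2\in I$, so that
\[
|\Sp|\,\bigl(\E(P)+2|J|\,\|M'\|^2\bigr)<\delta_1 .
\]
Extend $P$ by switching it off in a short interval after $Z$, and mollify it in $z$. This changes the energy and the solution at time $Z$ arbitrarily little. So we may assume that $P$ is smooth and supported in $0<z<4Z/3$. Let $\chi_J$ be a smooth function on $\R/\mathbb Z$ with values in $[0,1]$, equal to $1$ on $J$, whose support has measure at most $2|J|$.

Let $\vartheta\in[0,\pi]$ be the polar angle on $\Sp$. Let $\beta_R(\theta)$ be a smooth cutoff, continuous in $R$, which vanishes within distance $R^{-1/4}$ of the poles, equals $1$ beyond twice this distance, and has gradient $O(R^{1/4})$. Put
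\[
N=\sqrt{2ZR},\qquad z=z(r)=N^2\Bigl(\frac1R-\frac1r\Bigr),\qquad y=N\vartheta,\qquad s=r-2R,
\]
and
\[
W_R=\beta_R(\theta)\bigl(P(z,y)+\chi_J(y)M(s)\bigr).
\]
Note that $z(R)=0$, $z(2R)=Z$ and $z'(r)=N^2/r^2$. We have $|\partial_rW_R|\le\delta+O(1/R)$. Averaging in the fast variable $y$ gives
\[
\limsup_{R\to\infty}\int|\nabla W_R|^2d\sigma\le|\Sp|\,\bigl(\E(P)+2|J|\,\|M'\|^2\bigr)<\delta_1 .
\]
Here the first term comes from the angular derivative of $P$ and the second from the radial derivative of $M$. All other terms tend to zero.

Write $H_R=-\Delta+V_0+\partial_rW_R$ and $\eta=\eps/R$. Fix $k>0$ with $k^2\in I$. Take $\gamma,\phi$ from Proposition~\ref{lens}, take $F,\gamma_1,\gamma_2,c_k$ from Lemma~\ref{barrier}, and take $b_0,S$ from \eqref{scat}. Set $\Gamma_R=\gamma_1-\gamma-2kR$.

{\it Claim.} Suppose that $R\to\infty$ along a sequence with $e^{i\Gamma_R}\to e^{i\Gamma}$, where $e^{2i\Gamma}$ is not in the spectrum of $S$. Put $b_\Gamma=(e^{2i\Gamma}-S)^{-1}b_0$. Then
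\begin{equation}\label{claim}
\limsup\ \eta\|(H_R-k^2-i\eta)^{-1}f\|^2\le C\eps\|b_\Gamma\|^2,
\end{equation}
where $C$ depends only on $I$ and $d$.

To prove this, we construct a compactly supported approximate solution of $(H_R-k^2)v=f$. Choose $b\in C^\infty(\Sp)$, vanishing near the poles, with $\|b-b_\Gamma\|\le\eps\|b_\Gamma\|$.

Let $u_0$ and $u_+$ solve \eqref{par} with $u_0=e^{-i\gamma}$ for $z\le0$ and $u_+(Z)=\phi$. Then $\|u_0-u_+\|<\eps$ for all $z$. Put $u_-=u_++\zeta(z/Z)(u_0-u_+)$, where $\zeta$ is a fixed smooth cutoff equal to $1$ on $(-\infty,0]$ and to $0$ on $[1/2,\infty)$. For $r\ge R/2$, consider the function $2e^{i\Gamma}r^{(1-d)/2}b(\theta)Y$, where
\[
Y=\begin{cases}
\re\bigl(e^{i(ks+\gamma_1)}u_-(z,y)\bigr),&s\le0,\\
\phi(y)F(s),&-1\le s\le L+1,\\
c_k\re\bigl(e^{i(ks+\gamma_2)}u_+(z,y)\bigr),&s\ge L.
\end{cases}
\]
On the overlaps $z=Z+O(1/R)$, so these expressions and their radial derivatives agree up to $O(1/R)$. We join them by a partition of unity in $s$. Since $\chi_J\phi=\phi$, the residual is $O(1/R)$ for $-1\le s\le L+1$. Its norm there is also $O(1/R)$.

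In the two outer regions, where $M=0$, separation of the radial variable gives
\begin{multline*}
r^{(d-1)/2}(H_R-k^2)\bigl(r^{(1-d)/2}b\,e^{ikr}u_\pm\bigr)\\
=-2kz'(r)\,b\,e^{ikr}\bigl(i\partial_z+h\partial_y^2-hP_z\bigr)u_\pm+O(R^{-3/2})
\end{multline*}
for $R/2\le r\le4R$. The remainder comes from $\partial_r^2u_\pm=O(R^{-2})$, from the centrifugal term, and from angular terms of size $N/r^2$. Its norm is $O(1/R)$. The main term vanishes for $u_+$. For $u_-$ it is supported in $0\le z\le Z$, where $z'\le2Z/R$ and the equation \eqref{par} holds with an error of norm at most $C\eps/Z$. Its norm is therefore at most $(C\eps\|b\|+o(1))R^{-1/2}$. Since $|c_k|\le\eps$, cutting $Y$ off over $3R\le r\le4R$ produces an error with the same bound.

For $R/2\le r\le R$ we have $Y=\cos(kr+\Gamma_R)$. The solution in \eqref{scat} satisfies
\[
r^{(d-1)/2}v=2e^{i\Gamma}b\cos(kr+\Gamma)+e^{ikr}(S-e^{2i\Gamma})(b-b_\Gamma)+O(1/r).
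\]
We use this solution for $r\le R/2$ and join it to the outer function over $R/2\le r\le R$, with a cutoff on the scale $R$. The result is a function $v\in H^2(\R^d)$ such that $(H_R-k^2)v=f+e$, where
\[
\|v\|\le(C\|b_\Gamma\|+o(1))R^{1/2},\qquad\|e\|\le(C\eps\|b_\Gamma\|+o(1))R^{-1/2}.
\]
The spectral theorem gives $\|(H_R-k^2-i\eta)^{-1}f\|\le2\|v\|+\|e\|/\eta$, and \eqref{claim} follows.

The phase $\Gamma_R$ is a nonconstant linear function of $R$, and the spectrum of $S$ is a closed set of measure zero. So \eqref{claim} implies
\begin{multline*}
\limsup_{j\to\infty}\frac1j\int_j^{2j}\min\bigl\{1,\eta\|(H_R-k^2-i\eta)^{-1}f\|^2\bigr\}\,dR\\
\le\frac1{2\pi}\int_0^{2\pi}\min\{1,C\eps\|b_\Gamma\|^2\}\,d\Gamma .
\end{multline*}
The vector $b_\Gamma$ does not depend on $\eps$. Hence the left side, which is a measurable function of $k$ bounded by $1$, tends to zero for each $k$ as $\eps\to0$ along a sequence. By dominated convergence, its integral over $k^2\in I$ is less than $\delta_1$ for some $\eps$. Fatou's lemma now gives
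\[
\limsup_{j\to\infty}\frac1j\int_j^{2j}\Theta_{\eps/R}(V_0+\partial_rW_R,f,I)\,dR<\delta_1 ,
\]
which proves the proposition.
\end{proof}

\section{Semi-continuity of the spectral density}

We now complete the proof of Theorem~\ref{T2}. Let $\mu$ be the spectral measure of $-\Delta+V$ for the vector $f$, and put
\[
\Theta(V,f,I)=\int_I\min\{1,\pi\mu'(\lambda)\}\,d\lambda .
\]
If $\mathcal P_\eta$ is the Poisson kernel, then $\Theta_\eta=\int_I\min\{1,\pi\mathcal P_\eta*\mu\}\,d\lambda$. Fatou's theorem and Jensen's inequality give
\begin{equation}\label{semi}
\Theta=\lim_{\eta\to0}\Theta_\eta,\qquad
\Theta\le\Theta_\eta+\|1_I-\mathcal P_\eta*1_I\|_{L^1}.
\end{equation}
The last norm does not depend on $V$ and tends to zero with $\eta$. Bounded pointwise convergence of potentials implies strong resolvent convergence, and hence convergence of $\Theta_\eta$. By \eqref{semi}, $\Theta$ is upper semi-continuous under such convergence. The inequality in \eqref{semi} also allows us to replace $\Theta_{\eps/R}$ by $\Theta$ in Proposition~\ref{shell}.

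Let $\mathcal X$ be the completion of the set of potentials $V=\partial_rW$, with real $W\in C_c^\infty(\R^d\setminus\{0\})$, in the norm
\[
\|V\|_\infty+\|\nabla W\|_{L^2(d\sigma)} .
\]
Its elements are continuous functions that vanish at infinity and satisfy \eqref{saf}. For $f\in C_c^\infty$, a compact interval $I\subset(0,\infty)$ and $\delta_1>0$, the set
\[
\{V\in\mathcal X:\ \Theta(V,f,I)<\delta_1\}
\]
is open.

This set is also dense. Indeed, let $V_0$ be one of the smooth potentials above and let $\delta>0$. Cover $I$ by finitely many intervals $I_1,\dots,I_n$ from Lemma~\ref{barrier}. Apply Proposition~\ref{shell} to these intervals in turn, with $\min\{\delta_1,\delta^2\}/n$ in place of $\delta_1$, adding each perturbation to the potential already built. Take each new shell disjoint from the earlier ones and so far out that, by semi-continuity, the strict inequalities already obtained persist. The total perturbation has norm at most $3\delta$, and the resulting potential satisfies $\Theta(V,f,I)\le\sum_j\Theta(V,f,I_j)<\delta_1$.

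Enlarge $\mathcal C$ by the nonzero rationals, and let $\{f_j\}\subset C_c^\infty$ be dense in $L^2$. Multiplication by $\alpha\ne0$ is a homeomorphism of $\mathcal X$. By Baire's theorem, a generic $V\in\mathcal X$ therefore satisfies
\begin{equation}\label{zero}
\Theta(\alpha V,f_j,[1/l,l])=0\qquad\text{for all integers }j\ge1,\ l\ge2
\end{equation}
whenever $\alpha\in\mathcal C$. Fix such a $V$. By semi-continuity, the set of all $\alpha$ satisfying \eqref{zero} is a $G_\delta$, and it is dense because it contains $\mathcal C$. For these $\alpha$, the operator $H_\alpha$ has no a.c.\ spectrum in $(0,\infty)$. Its negative spectrum is discrete, since $V$ tends to zero. This proves Theorem~\ref{T2}. \qed

\section{Appendix}

This section contains the proof of Lemma~\ref{gate}. The operator $\mathsf H=-\partial_\xi^2+\xi^2-3$ has the normalized Hermite functions $\phi_m$ as eigenfunctions, with eigenvalues $2m-2$. The fourth Hermite polynomial is $16\xi^4-48\xi^2+12$. Hence a suitable real multiple $g$ of $3\xi-\xi^3$ satisfies
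\[
g\phi_1=\phi_0-\sqrt{8/3}\,\phi_4 .
\]
Put $\kappa=D^{-2}$, $\eps=D^{-10}$ and
\[
F(\tau,\xi)=\xi^2-3+\eps g(\xi)\cos\kappa\tau-\frac{\eps^2}{36}.
\]
We look for an approximate solution of the form
\[
\Phi=e^{-i\eps^2\omega\tau}\bigl(\phi_1+\eps\Phi_1+\eps^2\Phi_2\bigr).
\]
The terms of order $\eps$ cancel if
\[
\Phi_1=-\frac h2\sum_\pm e^{\pm i\kappa\tau}(h\mathsf H\pm\kappa)^{-1}g\phi_1=O(1).
\]
The terms of order $\eps^2$ cancel if
\[
(i\partial_\tau-h\mathsf H)\Phi_2=hg\cos(\kappa\tau)\,\Phi_1-\Bigl(\frac h{36}+\omega\Bigr)\phi_1 .
\]
The right side contains only the frequencies $0$ and $\pm2\kappa$, and only $\phi_0,\dots,\phi_7$. There is a periodic solution $\Phi_2=O(1/\kappa)$ in the span of these functions, provided that the time average of the right side is orthogonal to $\phi_1$. This condition determines $\omega$:
\[
\omega=-\frac h{36}-\frac{h^2}2\Bigl(\frac{-2h}{4h^2-\kappa^2}+\frac83\cdot\frac{6h}{36h^2-\kappa^2}\Bigr)
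=\frac{73}{1296}\,\frac{\kappa^2}h+O(\kappa^4).
\]
The positive sign is due to the eigenvalue of $\mathsf H$ below that of $\phi_1$. This is the reason for using an excited state as the profile of the beam.

Choose $\tau_*$ so that $\frac{73}{1296}\eps^2\kappa^2\tau_*=T$. Then $\tau_*\le CD^{27}$ and
\[
\eps^2\omega\tau_*=T/h+O(T\kappa^2)=T/h+O(1/D).
\]
The remaining terms of the equation have norm $O(\eps^3/\kappa)$, so the defect is $O(\eps^3\tau_*/\kappa)=O(1/D)$. Finally, multiply $\Phi$ by $\chi(\xi/K)$. Since $K=\log D$, this adds only $O(\tau_*K^Ce^{-K^2/2})=o(1)$ to the defect. The values of $\Phi$ at $\tau=0$ and $\tau=\tau_*$ are as required. \qed

\end{document}
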